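\documentclass[amsmath,amssymb,preprint,nofootinbib]{revtex4}
\newcommand\diff{\mathrm{d}}
\newcommand\e{\mathrm{e}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Absorption gap and unbounded superradiance of the nonsingular black holes in conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonsingular black holes of conformal gravity share their light rays with Schwarzschild and Kerr, but a minimally coupled scalar wave feels their conformal parameters $N$ and $L$. Numerical work found that the absorption generally increases with these parameters. In this paper we determine the large-$N$ behavior of the total absorption cross section and prove that this trend reverses. At every fixed nonzero frequency, the cross section of the static black hole behaves as $A^{-1+o(1)}$, where $A$ is the horizon area. It stays exponentially small up to a threshold frequency proportional to $N$, and above the threshold it tends to an explicit function smaller than the shadow area. We then treat the rotating black holes, whose wave equation does not separate. For large $N$ and nearly extremal spin, we prove that a massless scalar field has exponentially growing modes. At a critical spin it has a purely outgoing mode of real frequency, near which the amplification of scattered waves is unbounded. For Kerr the amplification is at most about $0.4\%$.
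\end{abstract}
\maketitle

\section{Introduction}
In a conformally invariant theory of gravity, a black hole singularity can be removed by rescaling the metric \cite{Englert}. Bambi, Modesto and Rachwa\l{} obtained in this way nonsingular versions of the Schwarzschild and Kerr spacetimes \cite{BMR}, labeled by an integer $N$ and a length $L$. These have been compared with x-ray data \cite{Xray}. Light rays cannot detect the rescaling, so it is natural to ask what waves can detect.

Lin, Jiang, Huang and Zhai \cite{Lin} computed numerically the absorption and scattering of a massless scalar wave by the static black holes, for $N\le50$ and $L\le0.6r_\text{s}$, where $r_\text{s}$ is the horizon radius. They concluded that the absorption generally increases with $N$ and $L$, although they noticed crossings between their curves. They related the increase to the horizon area $A$, which is the zero frequency limit of the cross section \cite{Das}. They left the rotating case open.

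Li and Miao \cite{LiMiao} later derived WKB corrections to the high frequency cross section at fixed conformal factor, with the shadow area as the leading term. Two other works point to a growing potential barrier. Toshmatov \textit{et al.} \cite{Toshmatov} found WKB quasinormal frequencies that grow linearly with $N$. Zhang and Sun \cite{Zhang} used a lower bound on the greybody factors to argue that the Hawking flux becomes sparser for large parameters. These results give no upper bound on the absorption.

In this work we prove that a large conformal factor acts as a mirror. For the static black holes, Theorem \ref{th1} gives the large-$N$ behavior of the total cross section from fixed frequencies up to the geometric optics limit. The enhancement by the horizon area survives only at exponentially small frequencies. An explicit bound shows that the suppression is already strong at $N=50$, $L=0.6r_\text{s}$.

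For the rotating black holes, Theorem \ref{th2} shows that the mirror produces a black hole bomb \cite{PT} and unbounded amplification. Kerr itself has no growing or real outgoing massless modes \cite{Whiting}, and its scalar amplification is at most about $0.4\%$ \cite{PT,Cardoso}. Large but finite amplification has been found numerically for separable effective masses around Kerr \cite{Cardoso}, and an enhancement for other regular black holes \cite{Siqueira}. The closest rigorous result is due to Moschidis \cite{Moschidis}, who constructed short-range potentials and deformed metrics that admit real outgoing and growing modes. Here the metric is prescribed, and the equation does not separate.

Section \ref{sec:bhs} sets up the wave equation. Section \ref{sec:abs} treats the absorption by the static black holes, and Sec.~\ref{sec:rot} the scattering by the rotating ones. Section \ref{sec:con} discusses the results, and two appendices prove the technical lemmas. The scalar is a test field, and $c,C$ denote positive constants independent of $N$.

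\section{Nonsingular black holes in conformal gravity}
\label{sec:bhs}
Let $g$ be the Kerr metric with mass $M$ and spin $0\le a<M$, and put $\mu=\cos\theta$. The nonsingular black holes are \cite{BMR,Xray}
\begin{equation}
\hat g=Sg,\qquad S=\left(1+\frac{L^2}{r^2+a^2\mu^2}\right)^{2N}.
\label{S}
\end{equation}
For $\Phi=\e^{-i\omega t+im\phi}u(r,\mu)$, the equation $\hat\Box\Phi=0$ reads
\begin{equation}
\frac{(S\Delta u_r)_r}{S}+\frac{(S(1-\mu^2)u_\mu)_\mu}{S}
+\left[\frac{K^2}{\Delta}-\frac{m^2}{1-\mu^2}+2am\omega-a^2\omega^2(1-\mu^2)\right]u=0,
\label{wave}
\end{equation}
where $\Delta=r^2-2Mr+a^2$ and $K=(r^2+a^2)\omega-am$. The tortoise coordinate is defined by $\diff x=(r^2+a^2)\diff r/\Delta$.

In the static case we set $r_\text{s}=2M=1$ and write
\begin{equation}
f=1-\frac1r,\qquad \Lambda=l(l+1),\qquad w=\frac{2L^2f}{r(r^2+L^2)}.
\end{equation}
The horizon area is $A=4\pi(1+L^2)^{2N}$. With $u=\psi(x)P_l^m(\mu)/(r\sqrt S)$ one finds $\psi''+(\omega^2-V_l)\psi=0$, where
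\begin{equation}
V_l=\frac{\Lambda f}{r^2}+\frac{(r\sqrt S)''}{r\sqrt S}
=\frac{\Lambda f}{r^2}+\frac{f}{r^3}+N\frac{r-2}{r^2}w+N(N-1)w^2 .
\label{V}
\end{equation}
The function $w$ has a single maximum, because $w'=0$ is equivalent to $2f[1+r^2/(r^2+L^2)]=1$, whose left side increases with $r$. We denote the maximum value by $k_*$. The shape of the full potential is determined in Appendix \ref{appA}.

\begin{lemma}
\label{shape}
Let $N\ge2$ and $0<L\le1$. Then $V_l\ge-1/2$. Going outward from the horizon, $V_l$ may first decrease to a negative minimum. It then increases to a positive maximum and decreases to zero. It has no other critical points.
\end{lemma}

\section{Absorption cross section}
\label{sec:abs}
The scattering solution $\psi_{\omega l}$ behaves as $\mathcal T\e^{-i\omega x}$ at the horizon and as $\e^{-i\omega x}+\mathcal R\e^{i\omega x}$ at infinity. The total absorption cross section is
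\begin{equation}
\sigma_\text{abs}=\frac{\pi}{\omega^2}\sum_{l=0}^\infty(2l+1)\Gamma_l,\qquad \Gamma_l=|\mathcal T|^2=1-|\mathcal R|^2 .
\end{equation}
We define
\begin{equation}
I(k)=\int_{w>k}\sqrt{w^2-k^2}\,\diff x,\qquad\text{so that}\quad I(0)=\ln(1+L^2).
\end{equation}

\begin{theorem}
\label{th1}
Fix $0<L\le1$ and $\omega_0>0$. Let $N\to\infty$ with $\omega\ge\omega_0$ and $\omega/N\to k\in[0,\infty]$.

(a) If $k<k_*$, then $\sigma_\text{abs}=\e^{-2NI(k)+o(N)}$. In particular, at every fixed frequency $\omega>0$,
\begin{equation}
\sigma_\text{abs}=A^{-1+o(1)}.
\label{inversearea}
\end{equation}

(b) If $k\ge k_*$, then
\begin{equation}
\sigma_\text{abs}\to\pi b_k^2,\qquad b_k^2=\min_{r>1}\frac{r^2}{f}\left(1-\frac{w^2}{k^2}\right).
\label{capture}
\end{equation}
\end{theorem}

For finite $k>k_*$, the limit \eqref{capture} decreases strictly with $L$ and with $N/\omega$. Evaluating the right side at the photon sphere $r=3/2$ gives
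\begin{equation}
\pi b_k^2\le\frac{27\pi}{4}\left[1-\left(\frac{16L^2}{9k(9+4L^2)}\right)^2\right].
\end{equation}
The shadow area $27\pi/4$ is therefore reached only when $\omega\gg N$.

\subsection{A bound for finite $N$}
For a real solution $\psi$, let $E_\pm$ be the limits of $E=\psi'^2+(\omega^2-V_l)\psi^2$ as $x\to\pm\infty$. Every real solution is a multiple of $\Re(\e^{i\vartheta}\psi_{\omega l})$, for which $E_-=\omega^2\Gamma_l$ and $E_+=\omega^2|1+\e^{2i\vartheta}\mathcal R|^2$. Hence
\begin{equation}
\frac1{\Gamma_l}\le\max_\psi\frac{E_+}{E_-}\le\frac4{\Gamma_l}.
\label{ratio}
\end{equation}

Suppose that $0<\omega^2<\max V_l$. By Lemma \ref{shape} there are exactly two turning points $x_1<x_2$, both simple. Take the solution with $\psi(x_1)=1$ and $\psi'(x_1)=0$. We use the two identities of Sonin's classical argument \cite{Szego},
\begin{equation}
E'=-V_l'\psi^2,\qquad \left(\frac{E}{\omega^2-V_l}\right)'=\frac{V_l'\psi'^2}{(\omega^2-V_l)^2}.
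\end{equation}
The quotient tends to $1$ at $x_1$. Thus $E\le\omega^2-V_l\le\omega^2+1/2$ on the rising part of $V_l$ to the left of $x_1$. On the falling parts of $V_l$, $E$ increases with $x$. It follows that $E_-\le\omega^2+1/2$ and $E_+\ge\psi'(x_2)^2$.

Between the turning points, $\psi$ and $\psi'$ are nonnegative and increasing. Suppose that $V_l-\omega^2\ge\kappa_j^2>0$ on $n$ successive disjoint intervals of $x$-lengths $\delta_j$. Comparing with $\psi''=\kappa_j^2\psi$ on each interval and using Eq.~\eqref{ratio}, we obtain
\begin{equation}
\Gamma_l\le\frac{4\omega^2+2}{\kappa_n^2\sinh^2(\kappa_n\delta_n)\prod_{j<n}\cosh^2(\kappa_j\delta_j)} .
\label{bound}
\end{equation}
This holds for all $l$, all $N\ge2$ and all $L\le1$.

As an example, take $N=50$ and $L=0.6$, the largest values quoted in Ref.~\cite{Lin}. Equation \eqref{V} gives $V_0>4$ at $r=1.15$ and at $r=2$, hence in between by Lemma \ref{shape}. This interval has $x$-length $0.85+\ln(20/3)>2.7$, and $f/r^2>0.09$ on it. For $\omega\le1$ we may thus take $n=1$ and $\kappa_1^2=3+0.09\Lambda$. For $l\ge1$, the weight $2l+1$ is at most $3/2$ times the increment $2l$ of $\Lambda$. Comparing the sum with an integral gives
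\begin{equation}
\sum_l(2l+1)\Gamma_l\le\frac{2}{\sinh^2(2.7\sqrt3)}+200\int_{\sqrt3}^\infty\frac{\diff\kappa}{\kappa\sinh^2(2.7\kappa)}<0.009 ,
\end{equation}
where the last step uses $1/\kappa\le1/\sqrt3$. Therefore $\sigma_\text{abs}<0.03/\omega^2$ for $\omega\le1$. At $\omega=1$ this is below $0.15\%$ of the shadow area, although $A>10^{14}$.

\subsection{Below the threshold}
Let $k<k_*$ and $0<\epsilon<1$. By taking a lower Riemann sum, we can choose $n$ successive intervals with closures in the region $w>k$, and numbers $k_j>0$ with $k_j^2<\min(w^2-k^2)$ on the $j$th interval, such that $\sum_{j<n}k_j\delta_j>I(k)-\epsilon$. For large $N$, Eq.~\eqref{bound} applies to every $l$ with $\kappa_j=Nk_j$ for $j<n$ and $\kappa_n^2=c(1+\Lambda)$. Since $\kappa\sinh(\kappa\delta)\ge\kappa^2\delta$ and $\sum(2l+1)(1+\Lambda)^{-2}$ converges,
\begin{equation}
\sigma_\text{abs}\le C(1+\omega^{-2})\,\e^{-2N[I(k)-\epsilon]}.
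\label{upper}
\end{equation}
This step did not use $\omega\ge\omega_0$. Hence $\sigma_\text{abs}\to0$ uniformly on $\e^{-\eta N}\le\omega\le\omega_0$ for any $\eta<\ln(1+L^2)$. The area law $\sigma_\text{abs}\simeq A$ can thus hold only at exponentially small frequencies.

For the lower bound it suffices to consider $l=0$. Put
\begin{equation}
h^2=|N^2w^2-\omega^2|+\epsilon^2N^2w^2,\qquad \mathcal E=\psi'^2+h^2\psi^2 .
\end{equation}
Then $\mathcal E\to E_\pm$ at the two ends, and $\epsilon\max(\omega,Nw)\le h\le CN$. From $\mathcal E'=2(V_0-\omega^2+h^2)\psi\psi'+2hh'\psi^2$ we get
\begin{equation}
(\ln\mathcal E)'\le2\sqrt{(N^2w^2-\omega^2)_+}+\epsilon Nw+\frac{|V_0-N^2w^2|}{h}+2\frac{|h'|}{h}.
\end{equation}
By Eq.~\eqref{V}, $|V_0-N^2w^2|\le f/r^3+2Nw$. Also $Nw/h\le\epsilon^{-1}\sqrt{Nw/\omega}$, and $\sqrt w$ is integrable in $x$. So the third term integrates to $O(\sqrt N)$. The function $h$ has at most four intervals of monotonicity, so the last term integrates to $O(\ln N)$. Equation \eqref{ratio} now gives
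\begin{equation}
-\ln\Gamma_0\le2NI(\omega/N)+\epsilon NI(0)+O(\sqrt N).
\end{equation}
Since $I$ is continuous and $\epsilon$ is arbitrary, this and Eq.~\eqref{upper} prove part (a).

\subsection{Above the threshold}
Let $k\ge k_*$ and $Q=\omega^2-V_l$. Uniformly in $r$ and $l$,
\begin{equation}
\frac{Q}{\omega^2}=1-\frac{w^2}{k^2}-\frac{\Lambda}{\omega^2}\frac{f}{r^2}+o(1).
\end{equation}
If $\Lambda\le(b_k^2-\epsilon)\omega^2$, then $Q\ge c\omega^2$ everywhere. By the Liouville--Green theorem \cite{Olver}, the ingoing solution is proportional to $Q^{-1/4}\exp(-i\int\sqrt Q\,\diff x)$, with a relative error at most
\begin{equation}
\exp\left(\int\left|Q^{-1/4}(Q^{-1/4})''\right|\diff x\right)-1=O(1/\omega).
\end{equation}
Hence $\Gamma_l\to1$ uniformly for these $l$.

If $\Lambda\ge(b_k^2+\epsilon)\omega^2$, then $-Q\ge c\Lambda$ on a fixed interval around a minimizer in Eq.~\eqref{capture}. By Eq.~\eqref{bound} with $n=1$, the total contribution of these $l$ tends to zero. The remaining $l$ contribute at most $2\pi\epsilon+o(1)$, because $\sum_{\Lambda\le X}(2l+1)=X+O(1+\sqrt X)$. The same counting formula applied to the first group proves part (b).

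\section{Scattering by the rotating black holes}
\label{sec:rot}
We now set $M=1$ and fix any $L>0$ and $m\ge1$. Let $d=\sqrt{1-a^2}$, $r_+=1+d$ and $\Omega_H=a/(2r_+)$. We use the near-horizon scaling of Teukolsky and Press \cite{TP}, together with a parameter $\tau$ that ties the spin to $N$:
\begin{equation}
r=r_++2dz,\qquad \omega=m\Omega_H+\frac{d}{r_+}\nu,\qquad \tau=\frac{8NL^2d}{1+L^2}.
\label{scaling}
\end{equation}
Put $p=z(1+z)$, $\varpi=\omega(r+r_+)$ and $u=[z/(1+z)]^{-i\nu}v$. Since $K^2/\Delta=(\nu+\varpi z)^2/p$, Eq.~\eqref{wave} is exactly $Pv=0$, where
\begin{align}
P&=\mathcal A+2i\nu\partial_z+q,\label{P}\\
\mathcal Av&=-\frac{(Spv_z)_z}{S}-\frac{(S(1-\mu^2)v_\mu)_\mu}{S}+\frac{m^2v}{1-\mu^2},\nonumber\\
q&=i\nu\frac{S_z}{S}-\frac{2\nu\varpi+\varpi^2z}{1+z}-2am\omega+a^2\omega^2(1-\mu^2).\nonumber
\end{align}
We pass freely between $u$ and $v$.

A solution is \emph{ingoing} if $v$ is regular at the horizon. Precisely, writing $z=|\xi|^2$ with $\xi\in\mathbb R^2$, we require $v\e^{im\phi}$ to be of Sobolev class $H^2$ on $\mathbb R^2\times\mathbb S^2$ near $\xi=0$. Then $v_z$ is square integrable, so $\Phi$ has locally finite energy on slices through the future horizon. A solution is \emph{outgoing} if, at large $r$,
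\begin{equation}
u=\frac{\e^{i\omega x}\chi}{\sqrt{S(r^2+a^2)}},\qquad \int^\infty\!\!\int|\chi_x|^2\diff\mu\,\diff x<\infty .
\label{out}
\end{equation}
A \emph{mode} is a nonzero solution with both properties.

For real $\omega>0$, the flux $J[u]=\Im\int S\Delta\bar uu_r\,\diff\mu$ is independent of $r$. A scattering solution is an ingoing solution of the form $\bar u_1+u_2$ at large $r$, with $u_1$ and $u_2$ outgoing. Its amplification factor is $Z=J[u_2]/J[u_1]-1$.

\begin{theorem}
\label{th2}
There are numbers $\tau_m$, independent of $L$, with $2<\tau_m\le\max(8,2m)$ and $\tau_m\to\infty$ as $m\to\infty$, such that the following holds.

(a) Let $\tau$ range over a compact subinterval of $(0,\tau_m)$. For all sufficiently large $N$ there is a mode of finite energy with
\begin{equation}
0<\Re\omega<m\Omega_H,\qquad c/N\le\Im\omega\le C/N .
\end{equation}

(b) For every sufficiently large $N$ there is a spin $a_*<1$, with $\tau=\tau_m+o(1)$, that has a mode of real frequency $\omega_*\in(0,m\Omega_H)$. There are real pairs $(a,\omega)\to(a_*,\omega_*)$ at which the scattering solution is uniquely determined by its incident wave and, for suitable incident waves, $Z\to+\infty$.
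\end{theorem}

Since $\tau_m\to\infty$, part (a) shows that the black hole is unstable for large $N$ whenever $N\sqrt{1-a^2}$ stays in a compact subset of $(0,\infty)$.

\subsection{The limiting equation}
As $N\to\infty$ at fixed $\tau$, the weight $S$ concentrates on the equator, where $S_z/S\to-\tau$. Appendix \ref{appB} shows that $P$ then reduces to
\begin{equation}
P_\infty v=-\e^{\tau z}(\e^{-\tau z}pv_z)_z+i\nu(2v_z-\tau v)+\left[\frac{m^2}{4}-\frac{2m\nu+m^2z}{1+z}\right]v .
\label{Pinf}
\end{equation}
The exponents of $P_\infty v=0$ at $z=0$ are $0$ and $2i\nu$. At infinity its solutions behave as $1$ and as $z^{-2}\e^{\tau z}$. Let $v_0$ be the solution analytic at $0$ with $v_0(0)=1$, and let $v_\infty$ be the solution tending to $1$ at infinity. Their Wronskian
\begin{equation}
W(\nu,\tau)=\varrho p\,(v_\infty\partial_zv_0-v_0\partial_zv_\infty),\qquad \varrho=\e^{-\tau z}\left(\frac z{1+z}\right)^{-2i\nu},
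\end{equation}
is independent of $z$ and analytic for $\Im\nu>-1/2$, $\tau>0$.

\begin{lemma}
\label{ode}
There are numbers $\tau_m$ with the bounds stated in Theorem \ref{th2} such that $W(\cdot,\tau)$ has a zero with $\Im\nu>0$ if and only if $\tau<\tau_m$. Such zeros have $\Re\nu<0$. At $(0,\tau_m)$, $W$ vanishes, and $\partial_\nu W$ and $\partial_\tau W$ are linearly independent over the reals.
\end{lemma}

\textit{Proof.} We start from a bound state at the superradiant threshold $\nu=0$, as Shlapentokh-Rothman did for massive fields \cite{SR}. With $y=\tau z$, the operator $P_\infty$ at $\nu=0$ is self-adjoint in $L^2(\e^{-y}\diff y)$, with quadratic form
\begin{equation}
\mathcal Q_\tau[v]=\int_0^\infty\e^{-y}\left[y(y+\tau)|v_y|^2+m^2\left(\frac14-\frac{y}{y+\tau}\right)|v|^2\right]\diff y .
\end{equation}
Integration by parts gives, with the measure $\e^{-y}\diff y$,
\begin{equation}
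\int y|v|^2\le\int\left(2|v|^2+4y|v_y|^2\right),\qquad \int y^2|v|^2\le4\int\left(y|v|^2+y^2|v_y|^2\right).
\label{hardy0}
\end{equation}
So the spectrum is discrete, and $W(0,\tau)=0$ exactly when $0$ is an eigenvalue.

The form is strictly increasing in $\tau$. By the first inequality in Eq.~\eqref{hardy0}, it is nonnegative for $\tau\ge\max(8,2m)$. Jensen's inequality for the probability measure $y\e^{-y}\diff y$ gives $\int y\e^{-y}(y+2)^{-1}\diff y>1/4$, so $\mathcal Q_2[1]<0$. Hence the lowest eigenvalue vanishes at a unique $\tau_m$ in the stated range. A trial function supported in $y>\tau$ makes $\mathcal Q_\tau$ negative for large $m$, so $\tau_m\to\infty$.

Let $(0,\tau_0)$ be any zero of $W$, and let $v=v_0$, which is real there. Regard $P_\infty$ as an operator in $y$. By the Lagrange identity, the derivative of $W$ with respect to either parameter is one and the same nonzero constant times $\int\e^{-y}v(\partial P_\infty)v\,\diff y$. The two integrals are
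\begin{align}
\partial_\tau:&\quad\int\e^{-y}\left[yv_y^2+\frac{m^2yv^2}{(y+\tau_0)^2}\right]\diff y>0,\\
\partial_\nu:&\quad-\tau_0\left[i+2m\int\frac{\e^{-y}v^2}{y+\tau_0}\diff y\right],
\end{align}
where we used $\int\e^{-y}v(2v_y-v)\diff y=-v(0)^2=-1$. They are independent over the reals. The zero is therefore simple, and it moves with $\Im(\diff\nu/\diff\tau)<0$. It enters the upper half plane as $\tau$ decreases through $\tau_0$.

To show that no zero leaves, we write $P_\infty v=0$ in terms of $u$:
\begin{equation}
(\e^{-\tau z}pu_z)_z+\e^{-\tau z}\left[\frac{(\nu+mz)^2}{p}-\frac{m^2}{4}\right]u=0 .
\label{ueq}
\end{equation}
At a real zero of $W$, the constant $\Im(\e^{-\tau z}p\bar uu_z)$ equals $-\nu$ at $z=0$ and vanishes at infinity. So $\nu=0$.

At a zero with $\Im\nu>0$, multiply Eq.~\eqref{ueq} by $\bar u$ and integrate. With the measure $\e^{-\tau z}\diff z$, the imaginary part gives $\int(\Re\nu+mz)|u|^2/p=0$, so $\Re\nu<0$. The real part then becomes
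\begin{equation}
|\nu|^2\int\frac{|u|^2}{p}+\int\left[p|u_z|^2+m^2\left(\frac14-\frac{z}{1+z}\right)|u|^2\right]=0 .
\end{equation}
This forces $\mathcal Q_\tau[u]<0$, hence $\tau<\tau_m$. With Eq.~\eqref{hardy0} it also gives $\int p|u|^2\le C\int|u|^2$. By Cauchy--Schwarz, $\int|u|^2\le C\int|u|^2/p$, and so $|\nu|^2\le Cm^2$, locally uniformly in $\tau$.

Zeros can thus enter or leave the upper half plane only through $\nu=0$, and for decreasing $\tau$ they only enter. One enters at $\tau_m$, which proves the lemma. \hfill$\square$

\subsection{Growing modes and unbounded amplification}
We use the inner product and norm
\begin{equation}
\langle v,\tilde v\rangle=\frac1{\mathcal N}\int Sv\bar{\tilde v}\,\diff z\,\diff\mu,\qquad \|v\|^2=\langle v,v\rangle,\qquad\mathcal N=\int S(r_+,\mu)\diff\mu .
\end{equation}
The next lemma, proved in Appendix \ref{appB}, reduces the full problem to one scalar equation. All sources $j$ in it are square integrable.

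\begin{lemma}
\label{pde}
Let $W(\nu_0,\tau_0)=0$ with $\Im\nu_0\ge0$. There are a radius $R$, functions $e_1(z),e_2(z)\in C_c^\infty(0,\infty)$, and a compact neighborhood $\mathcal U$ of $(\nu_0,\tau_0)$ in $\{\Im\nu\ge0\}$, such that the following holds on $\mathcal U$ for large $N$.

(i) For $j$ supported in $R\le r\le R+5$, the equation $Pv=j$ on $r>R$ has a unique outgoing solution $G_\text{out}j$ that vanishes at $r=R$.

(ii) For $j$ supported in $r\le R+3$, the equation $Pv+\langle v,e_1\rangle e_2=j$ has a unique ingoing and outgoing solution $Gj$. It has finite energy if $\Im\nu>0$.

(iii) These solutions depend continuously on $(j,\nu,\tau)$, and analytically on $\nu$ for $\Im\nu>0$.

(iv) As $N\to\infty$, the function $F_N=1-\langle Ge_2,e_1\rangle$ converges uniformly to $W/(W+H)$, where $H$ is analytic and $W+H\ne0$ on $\mathcal U$.
\end{lemma}

We have $PGe_2=F_Ne_2$. If $F_N=0$, then $Ge_2$ is a mode. Conversely, any mode satisfies $v=\langle v,e_1\rangle Ge_2$, which forces $F_N=0$.

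For $\tau_0<\tau_m$, take the zero $\nu_0$ with $\Im\nu_0>0$ from Lemma \ref{ode}. By Rouch\'e's theorem, $F_N(\cdot,\tau)$ has a zero near $\nu_0$ for all $\tau$ near $\tau_0$ and all large $N$. Compactness in $\tau$ and Eq.~\eqref{scaling} give part (a) of Theorem \ref{th2}.

For part (b), apply Lemma \ref{pde} at $(0,\tau_m)$ and keep $\nu$ real. By Lemma \ref{ode}, $W/(W+H)$ has winding number $\pm1$ on every small circle around this point of the real $(\nu,\tau)$ plane. The same is true of $F_N$ for large $N$, so $F_N$ vanishes inside the circle but not on it. Choose a zero that is a limit of points with $F_N\neq0$. It defines $(a_*,\omega_*)$ and a mode $u_*$.

We claim that $J[u_*]>0$. For an outgoing solution,
\begin{equation}
J=\int\left(\omega|\chi|^2+\Im\bar\chi\chi_x\right)\diff\mu .
\label{flux}
\end{equation}
If $J\le0$, then $\omega^2\int|\chi|^2\diff\mu\le\int|\chi_x|^2\diff\mu$, so $\chi$ is square integrable at infinity. Regard $\sqrt{\Delta(1-\mu^2)}$, $\phi$ and $(r-1)\mu$ as cylindrical coordinates of a point $X\in\mathbb R^3$. Then $\Psi=\sqrt S\,u_*\e^{im\phi}$ solves
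\begin{equation}
\nabla^2\Psi+\left[\omega^2+4\omega^2/|X|+O(|X|^{-2})\right]\Psi=0,
\end{equation}
with a real potential that is smooth for $r>r_+$. A solution of such an equation that is square integrable outside a ball vanishes at large $|X|$ \cite{Agmon}. Unique continuation then gives $u_*=0$, which proves the claim. At the horizon, $J[u_*]=-2d\nu\int S|v_*(0,\mu)|^2\diff\mu$. Hence $\nu<0$ and $\omega_*<m\Omega_H$.

For two solutions, the Wronskian $\int S\Delta(u\tilde u_r-u_r\tilde u)\diff\mu$ is independent of $r$. It vanishes if both are ingoing, because $p\int|v\tilde v_z-v_z\tilde v|\diff\mu\to0$ along a sequence $z\to0$. It also vanishes if both are outgoing. Indeed, there is a sequence of radii along which $\chi_x$ and $\tilde\chi_x$ tend to zero in $L^2(\diff\mu)$, and Eq.~\eqref{flux} keeps $\chi$ and $\tilde\chi$ bounded there. In particular, a scattering solution has $J[u]=J[u_2]-J[u_1]$, so $Z=J[u]/J[u_1]$.

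We now choose the incident wave. Let $\eta_n(r)$ be a smooth step that is $0$ for $r\le R+n$ and $1$ for $r\ge R+n+1$. Freeze the source $P(\eta_1v_*)$ at the critical parameters, and let $u_1$ be its image under $G_\text{out}$ at nearby parameters. Then $u_1$ is an outgoing solution for $r>R+2$, and it tends to $u_*$ there as the parameters become critical. Let $v_\text{inc}$ correspond to $\eta_2\bar u_1$, and put $j=-Pv_\text{inc}$. When $F_N\ne0$ there is no mode, and the unique scattering solution is
\begin{equation}
v=v_\text{inc}+Gj+\frac{\langle Gj,e_1\rangle}{F_N}\,Ge_2 .
\end{equation}
At the critical parameters $\langle Gj,e_1\rangle\ne0$. Otherwise $v_\text{inc}+Gj$ would be an ingoing solution. Its Wronskian with $u_*$ would vanish at the horizon and equal $2iJ[u_*]\ne0$ at infinity.

Thus $F_Nu$ tends to the nonzero multiple $\langle Gj,e_1\rangle u_*$ of the mode, while $J[u_1]\to J[u_*]>0$. We conclude that
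\begin{equation}
Z=\frac{|\langle Gj,e_1\rangle|^2+o(1)}{|F_N|^2}\to+\infty ,
\end{equation}
which completes the proof of Theorem \ref{th2}.

\section{Conclusions and discussions}
\label{sec:con}
We have shown that the growth of absorption with the conformal parameters, observed in Ref.~\cite{Lin}, does not persist. For large $N$, the cross section of the static black hole equals $A$ at zero frequency and $A^{-1+o(1)}$ at any other fixed frequency. It is exponentially small up to $\omega\simeq Nk_*$ and then rises toward the shadow area according to Eq.~\eqref{capture}. Waves much shorter than the horizon radius can therefore be almost completely reflected by a black hole whose shadow is exactly that of Schwarzschild.

With rotation, the same barrier traps superradiant waves. Growing modes with azimuthal number $m$ appear when
\begin{equation}
\sqrt{1-\frac{a^2}{M^2}}\simeq\frac{\tau_m(M^2+L^2)}{8NL^2},
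\end{equation}
and the amplification is unbounded near such a spin. Beyond it, the $e$-folding time is of order $NM$. The stability of the static black holes \cite{Toshmatov} thus does not extend to the whole rotating family. These effects require minimal coupling, since a conformally coupled scalar does not feel $S$.

Apart from Eq.~\eqref{bound}, our results are asymptotic in $N$. The proof of Theorem \ref{th2} gives no explicit value of $N$ at which the instability starts, and it covers spins with $1-a/M$ of order $N^{-2}$. Stability for small $N$, or at a fixed spin as $N\to\infty$, remains open. We have also not studied the angular pattern of the scattered waves.

\appendix
\section{The shape of the effective potential}
\label{appA}
Here we prove Lemma \ref{shape}. Since $(r-2)/r^2\ge-1$ for $r\ge1$, Eq.~\eqref{V} gives
\begin{equation}
V_l\ge N(N-1)w^2-Nw\ge-\frac{N}{4(N-1)}\ge-\frac12 .
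\end{equation}
Put $s=r-1$, $\gamma=1+L^2\in(1,2]$, $\alpha=2NL^2$ and $D=r^2+L^2=\gamma+2s+s^2$. Then
\begin{equation}
V_l=\frac{\Lambda s}{r^3}+\frac{s}{r^4}+\frac{\alpha s(s-1)}{r^4D}+\left(1-\frac1N\right)\frac{\alpha^2s^2}{r^4D^2},
\end{equation}
and differentiation gives
\begin{equation}
r^5D^3\frac{\diff V_l}{\diff r}=\Lambda(1-s-2s^2)D^3+(1-3s)D^3+\alpha P_1+\left(1-\frac1N\right)\alpha^2P_2,
\label{poly}
\end{equation}
where
\begin{align*}
D^3&=\gamma^3+6\gamma^2s+(3\gamma^2+12\gamma)s^2+(12\gamma+8)s^3+(3\gamma+12)s^4+6s^5+s^6,\\
P_1&=-\gamma^2+(5\gamma^2-2\gamma)s+(20\gamma-2\gamma^2)s^2+22s^3+(9-6\gamma)s^4-9s^5-4s^6,\\
P_2&=2\gamma s-2\gamma s^2-10s^3-6s^4 .
\end{align*}
The coefficient of $s$ in Eq.~\eqref{poly} is positive. The term with $\Lambda$ contributes nonpositively to $s^3$ and all higher powers. Since $1-1/N\ge1/2$, the coefficient of $s^3$ is at most $-25+22\alpha-5\alpha^2<0$, and that of $s^4$ is at most $-45+3\alpha-3\alpha^2<0$. All higher coefficients are nonpositive.

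By Descartes' rule of signs, there is exactly one positive root if the constant term is nonnegative. Otherwise there are at most two, counted with multiplicity. In the latter case $V_l$ is negative near the horizon and positive at large $r$, and it vanishes at both ends. The two roots are then a negative minimum followed by a positive maximum.

\section{Reduction of the rotating problem}
\label{appB}
Here we prove Lemma \ref{pde}. The parameters $(\nu,\tau)$ range over a compact subset of $\{\Im\nu\ge0,\ \tau>0\}$, and all constants are uniform on it. Thus $d$ is of order $1/N$, $\omega=m/2+O(1/N)$ and $\Im\omega\ge0$.

\subsection{The outer region}
In terms of $\chi$ from Eq.~\eqref{out}, the equation $Pv=j$ becomes $\chi_{xx}+2i\omega\chi_x-\mathcal V\chi=\tilde j$. Here $\tilde j$ is $\sqrt S\,j$ times a factor that is bounded on $R\le r\le R+5$, and
\begin{align}
\mathcal V&=\frac{\Delta}{(r^2+a^2)^2}\left[B+a^2\omega^2(1-\mu^2)+U\right]+\frac{4am\omega r-a^2m^2}{(r^2+a^2)^2}+\frac{(\sqrt{r^2+a^2})_{xx}}{\sqrt{r^2+a^2}},\\
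U&=\frac{[\partial_r\Delta\partial_r+\partial_\mu(1-\mu^2)\partial_\mu]\sqrt S}{\sqrt S}
=\frac{4N^2L^4}{r^4}\left[1+O(r^{-1})\right]+\frac{2NL^2}{r^2}\left[1+O(r^{-1})\right].
\end{align}
The angular operator $B=-\partial_\mu(1-\mu^2)\partial_\mu+m^2/(1-\mu^2)$ satisfies $B\ge2$. The remainders in $U$ are uniform in $N$, the last two terms of $\mathcal V$ are $O(r^{-3})$, and all these expansions may be differentiated in $r$. We can therefore fix $R$, independently of $N$, so that for $r\ge R$
\begin{equation}
\Re\mathcal V\ge0,\qquad-(r\Re\mathcal V)_x\ge cr^{-2}B,\qquad|\Im\mathcal V|\le CN^{-1}r^{-2}.
\end{equation}

Let $\chi$ vanish at $r=R$. Multiply the equation by $2r\bar\chi_x$, as in the $r^p$ method \cite{rp}, take the real part, and integrate up to $r=R_1$. The term with $\Im\omega$, the boundary term at $R$, and the potential term at $R_1$ have favorable signs. The term with $\Im\mathcal V$ is absorbed for large $N$. This leaves
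\begin{equation}
\iint\left(|\chi_x|^2+\frac{\bar\chi B\chi}{r^2}\right)\diff\mu\,\diff x\le C\iint r^2|\tilde j|^2\diff\mu\,\diff x+CR_1\int|\chi_x|^2\diff\mu\Big|_{R_1}.
\label{outer}
\end{equation}
For an outgoing solution, the last term tends to zero along a sequence $R_1\to\infty$. This gives uniqueness.

For existence, impose $\chi_x=0$ at $R_1$. This elliptic problem has index zero and is injective by Eq.~\eqref{outer}, so it is solvable. A weak limit as $R_1\to\infty$ is outgoing. This proves (i), and it shows that $G_\text{out}$ is uniformly bounded in the norm $\|\cdot\|$ on $R<r<R+5$. Continuity in the parameters follows from this bound, local elliptic regularity and uniqueness. Analyticity in $\nu$ follows from Vitali's theorem. If $\Im\omega>0$, the factor $\e^{i\omega x}$ and Eq.~\eqref{outer} make the energy at large $r$ finite.

\subsection{The inner region}
Consider $r_+<r<R+5$, with $v=0$ at $r=R+5$. By Eq.~\eqref{S}, on this region
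\begin{equation}
|q|\le C,\qquad c\le-\frac{S_z}{S}\le C,\qquad\frac{S(r,\mu)}{S(r,\mu')}\le\e^{-cN(\mu^2-\mu'^2)}\quad\text{for }|\mu|\ge|\mu'|.
\label{weight}
\end{equation}
With $z=|\xi|^2$, $\mathcal A$ is a smooth elliptic operator on a disk times $\mathbb S^2$, restricted to functions $v\e^{im\phi}$ that are radial in $\xi$. It is self-adjoint with compact resolvent on the corresponding subspace $\mathcal D$ of $H^2\cap H_0^1$. Write $\mathfrak a[v]=\langle\mathcal Av,v\rangle$. Integrating $-S_zz^2|v|^2$ by parts gives the Hardy inequality
\begin{equation}
\|zv\|^2\le C\left(\mathfrak a[v]+\|v\|^2\right).
\label{hardy}
\end{equation}

Next we use the redshift multiplier $-\bar v_z$ \cite{redshift}. For smooth $v\in\mathcal D$, integration by parts produces only nonnegative boundary terms, and
\begin{align}
-2\Re\langle\mathcal Av,v_z\rangle&\ge\frac1{\mathcal N}\int\left\{(Sp)_z|v_z|^2+S_z\left[(1-\mu^2)|v_\mu|^2+\frac{m^2|v|^2}{1-\mu^2}\right]\right\}\diff z\,\diff\mu\nonumber\\
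&\ge\|v_z\|^2-C\mathfrak a[v].
\end{align}
By density, this holds on $\mathcal D$, and $\partial_z$ is bounded from $\mathcal D$ to $L^2$. We also have
\[
-2\Re\langle2i\nu v_z,v_z\rangle=4\Im\nu\,\|v_z\|^2\ge0,\qquad
\mathfrak a[v]\le\left(\|Pv\|+C\|v_z\|+C\|v\|\right)\|v\| .
\]
Together these give
\begin{equation}
\|\mathcal Av\|+\|v_z\|+\mathfrak a[v]^{1/2}\le C\left(\|Pv\|+\|v\|\right).
\label{inner}
\end{equation}
The same estimate holds for $\mathcal A+t(2i\nu\partial_z+q)$ with $0\le t\le1$. These operators are therefore all semi-Fredholm, and $P:\mathcal D\to L^2$ has the index of $\mathcal A$, which is zero.

\subsection{The limit $N\to\infty$}
For $\mu>0$, Cauchy--Schwarz gives
\[
|v(z,\mu)-v(z,0)|^2\le\operatorname{artanh}\mu\int_0^\mu(1-s^2)|v_\mu(z,s)|^2\diff s,
\]
and also $\int_s^1\e^{-cN(\mu^2-s^2)}\operatorname{artanh}\mu\,\diff\mu\le CN^{-1/4}$. The case $\mu<0$ is symmetric. With Eq.~\eqref{weight} we obtain
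\begin{equation}
\int S|v-v(z,0)|^2\diff\mu\le CN^{-1/4}\int S(1-\mu^2)|v_\mu|^2\diff\mu .
\label{poincare}
\end{equation}

Take a sequence $N\to\infty$ along which $(\nu,\tau)$ converges. Let $v_N\in\mathcal D$ satisfy $Pv_N=\lambda_Ne_2$, with $\|v_N\|$ bounded and $\lambda_N\to\lambda$. The probability measure $S(r_+,\mu)\diff\mu/\mathcal N$ concentrates at $\mu=0$. On bounded $z$-intervals, the ratio $S(r,\mu)/S(r_+,\mu)$ is bounded above and below, and it tends to $\e^{-\tau z}$ as $N\to\infty$ and $\mu\to0$.

By Eq.~\eqref{inner}, the averages of $v_N$ over this measure are bounded in $H^1(0,z_0)$ for each $z_0$. A subsequence of them converges locally uniformly to a function $v(z)$ with $v\in H^1(0,z_0)$. By Eq.~\eqref{poincare}, $\|v_N-v\|\to0$ on $z<z_0$. By Eq.~\eqref{hardy}, no part of the norm escapes to large $z$. Hence
\begin{equation}
\|v_N\|^2\to\int\e^{-\tau z}|v|^2\diff z,\qquad\langle v_N,e_1\rangle\to\ell(v)\equiv\int\e^{-\tau z}v\bar e_1\,\diff z .
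\label{conv}
\end{equation}
Test the equation against a function in $C_c^\infty(0,\infty)$ times a cutoff in $\mu$ that equals $1$ near $\mu=0$. The term with $\partial_\mu v_N$ tends to zero, because $\mathfrak a[v_N]$ is bounded and the measure concentrates at $\mu=0$. The other terms give $P_\infty v=\lambda e_2$.

Since $v\in H^1$ near $z=0$, it is a multiple of $v_0$ there. Since $\int\e^{-\tau z}|v|^2\diff z$ is finite, it is a multiple of $v_\infty$ at large $z$. Integrating its Wronskians with $v_0$ and $v_\infty$ gives
\begin{equation}
Wv=\lambda Y,\qquad Y(z)=\int_0^\infty v_0(\min\{z,z'\})\,v_\infty(\max\{z,z'\})\,e_2(z')\varrho(z')\,\diff z',
\label{green}
\end{equation}
whether or not $W$ vanishes. Put $H=\ell(Y)$. At $(\nu_0,\tau_0)$ the solutions $v_0$ and $v_\infty$ are proportional. We choose $e_1,e_2$ so that $\ell(v_0)\ne0$ and $\int v_0e_2\varrho\,\diff z\ne0$ there, which makes $H\ne0$. We then choose $\mathcal U$ so that $\ell(v_0)$ and $W+H$ do not vanish on it.

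Let $\tilde Pv=Pv+\langle v,e_1\rangle e_2$. We claim that $\|v\|\le C\|\tilde Pv\|$ on $\mathcal D$, for large $N$ and parameters in $\mathcal U$. Otherwise there is a sequence with $\|v_N\|=1$ and $\|\tilde Pv_N\|\to0$. The limiting argument is unaffected by a source that tends to zero in norm. It yields $v\ne0$ with $\lambda=-\ell(v)$. Equation \eqref{green} gives $(W+H)\ell(v)=0$, so $\lambda=\ell(v)=0$. Then $v$ is a multiple of $v_0$, and $\ell(v_0)\ne0$ forces $v=0$, a contradiction.

Since its index is zero, $\tilde P$ has a uniformly bounded inverse $G_\text{in}$. At fixed $N$, this inverse is continuous in the parameters and analytic in $\nu$. For $v_N=G_\text{in}e_2$, every limit has $\lambda=1-\ell(v)$, and Eq.~\eqref{green} gives $W(1-\lambda)=\lambda H$. Therefore, uniformly on $\mathcal U$,
\begin{equation}
1-\langle G_\text{in}e_2,e_1\rangle\to\frac{W}{W+H}.
\label{Flimit}
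\end{equation}

\subsection{Matching}
On the overlap $R<r<R+5$, $z$ is of order $N$. For a real cutoff $\zeta(r)$ supported there, $p\zeta_z^2=O(1)$, and Eq.~\eqref{hardy} gives $N^2\|\zeta v\|^2\le C\mathfrak a[\zeta v]$. Taking the real part of $\langle Pv,\zeta^2v\rangle$, we find
\begin{equation}
\mathfrak a[\zeta v]^{1/2}+N\|\zeta v\|\le C\left(N^{-1}\|Pv\|+\|v\|\right),
\end{equation}
with the norms on the right taken over the support of $\zeta$. Applying this again with a wider cutoff, to bound the last term, gains a factor $1/N$.

For the steps $\eta_n$ of Sec.~\ref{sec:rot}, we have $|[P,\eta_n]v|\le C(\sqrt p\,|v_z|+N|v|)$. Hence
\begin{equation}
\|[P,\eta_n]v\|\le CN^{-1}\left(\|Pv\|+\|v\|\right),\qquad n=1,3,
\label{comm}
\end{equation}
with the norms on the right taken over the overlap. The operators $C_\text{in}=[P,1-\eta_3]G_\text{in}$ and $C_\text{out}=[P,\eta_1]G_\text{out}$ thus have norms $O(1/N)$. For $j$ supported in $r\le R+3$, define
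\begin{equation}
Gj=\left[(1-\eta_3)G_\text{in}-\eta_1G_\text{out}C_\text{in}\right](1-C_\text{out}C_\text{in})^{-1}j .
\label{glue}
\end{equation}
The range of $C_\text{out}$ is supported where $\eta_3=0$, and that of $C_\text{in}$ where $\eta_1=1$. Substitution then gives $\tilde PGj=j$, and $Gj$ is ingoing and outgoing.

If $v$ is ingoing and outgoing with $\tilde Pv=0$, then
\[
(1-\eta_3)v=-G_\text{in}[P,\eta_3]v,\qquad\eta_1v=G_\text{out}[P,\eta_1]v .
\]
Applying Eq.~\eqref{comm} to these two functions shows that each of $\|[P,\eta_1]v\|$ and $\|[P,\eta_3]v\|$ is at most $C/N$ times the other. Both therefore vanish, and $v=0$. This proves (ii). The Neumann series in Eq.~\eqref{glue} converges uniformly, which gives (iii). Finally, $\langle Ge_2,e_1\rangle=\langle G_\text{in}e_2,e_1\rangle+O(1/N)$, so Eq.~\eqref{Flimit} gives (iv).

\end{document}
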